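\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathfrak m}
\renewcommand{\qedsymbol}{Q.E.D.}

\keywords{$\beta$-symplectic critical surfaces, compactness, K\"ahler angle, twistor lift.}

\begin{document}

\title[Sharp compactness for symplectic critical surfaces]
{Sharp compactness for $\beta$-symplectic critical surfaces in a K\"ahler surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_i$ be closed $\beta_i$-symplectic critical surfaces in a closed K\"ahler surface, with $\beta_i\to\beta_0\in(0,\infty)$. Han, Li and Sun proved that a subsequence converges smoothly outside a finite set if the genus and $\int_{\Sigma_i}\cos^{-q}\alpha_i\,d\mu_i$ are bounded for some $q>4$. We remove the genus bound and determine all admissible exponents $q\geq0$. If $\beta_0\geq1$, an area bound ($q=0$) suffices. If $\beta_0<1$, every $q>0$ suffices, but an area bound does not: for a fixed K\"ahler metric, spheres of bounded area can become Lagrangian along a whole component of the limit. For no $\beta_0$ can the area bound be replaced by fixing the homology class and the genus.
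\end{abstract}

\maketitle

{\bf Mathematics Subject Classification (2020):} 53C42 (primary), 32Q65, 58J05 (secondary).

\section{Introduction}

\allowdisplaybreaks

Throughout, $(M,\omega,J)$ is a closed K\"ahler surface with metric $\langle U,V\rangle=\omega(U,JV)$. By a surface in $M$ we mean a smooth immersion $F:\Sigma\to M$ of a connected oriented real surface. Its K\"ahler angle $\alpha$ (\cite{CW}) is given by $F^*\omega=\cos\alpha\,d\mu$, and $\Sigma$ is {\em symplectic} when $\cos\alpha>0$.

Han and Li (\cite{HL}, for $\beta=1$) and Han, Li and Sun (\cite{HLS1}) introduced the functionals
$$L_\beta(\Sigma)=\int_\Sigma\frac1{\cos^\beta\alpha}\,d\mu,\qquad\beta\geq0,$$
on symplectic surfaces. Their critical points, the {\em $\beta$-symplectic critical surfaces}, are the solutions of
\begin{equation}\label{me}
\cos^3\alpha\,{\bf H}=\beta\big(J(J\nabla\cos\alpha)^\top\big)^\perp,
\end{equation}
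where ${\bf H}$ is the mean curvature vector. The program of \cite{HLS1} is to deform a minimal surface ($\beta=0$) into a holomorphic curve ($\beta=\infty$) by the continuity method, and this calls for a compactness theorem. One was proved in \cite{HLS2}, assuming bounds for the genus and for $L_q$ with some $q>4$. The estimate of the K\"ahler angle on which it rests was extended to $q>3$ by Zhang and Zhu (\cite{ZZ}).

In this paper we find out which of these assumptions are needed.

\vspace{.1in}

\noindent\textbf{Main Theorem}
{\em Let $\Sigma_i$ be closed $\beta_i$-symplectic critical surfaces in $M$ with bounded area and $\beta_i\to\beta_0\in(0,\infty)$. Assume one of the following:
\begin{itemize}
\item[(i)] $\beta_0\geq1$;
\item[(ii)] $L_q(\Sigma_i)$ is bounded for some $q>0$;
\item[(iii)] $c_1(M)$ vanishes on every class in $H_2(M,\mathbb Z)$ on which $[\omega]$ vanishes.
\end{itemize}
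Then $\cos\alpha_i$ has a uniform positive lower bound, and the genus and the total curvature $\int_{\Sigma_i}|{\bf A}_i|^2d\mu_i$ are bounded.

Furthermore, a subsequence converges to a finite union of closed branched $\beta_0$-symplectic critical surfaces. The convergence holds in Hausdorff distance, and it is smooth (with multiplicity) on compact subsets of $M\setminus\mathcal S$ for a finite set $\mathcal S$. The area and the homology class pass to the limit.

The same conclusions hold if $\beta_0=0$ and $L_1(\Sigma_i)$ is bounded. They also hold if $\beta_0=\infty$ and $L_{\beta_i}(\Sigma_i)$ is bounded, the limit then being a holomorphic curve.}

\vspace{.1in}

Here a branched surface is a smooth weakly conformal map which is an immersion outside a finite set. Branch points must be allowed, since smooth plane cubics can converge to a cuspidal one. For $0<\beta_0<\infty$ the first assertion shows that the hypotheses of \cite{HLS2} are satisfied, so the analysis of bubbles and tangent cones given there applies. Condition (iii) holds on K\"ahler--Einstein surfaces, and for all K\"ahler classes outside countably many hyperplanes.

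The next theorem shows that the hypotheses are sharp.

\begin{theorem}\label{sharp}
Let $M=\mathbb{CP}^1\times\mathbb{CP}^1$.

{\rm(a)} For each $\beta\in(0,1)$ there are a smooth K\"ahler metric on $M$ and a sequence of homologous $\beta$-symplectic critical spheres of bounded area, with $\min\cos\alpha\to0$, whose Hausdorff limit is the union of two holomorphic spheres and a Lagrangian sphere with two cone points.

{\rm(b)} There is a K\"ahler metric on $M$ which admits, for each $\beta>0$, homologous $\beta$-symplectic critical spheres of arbitrarily large area.
\end{theorem}

Thus, for $q\geq0$ and $0<\beta_0<\infty$, a bound for $L_q$ gives compactness in every $M$ {\em if and only if $q>0$ or $\beta_0\geq1$}.

Along a path of the continuity method no bound has to be assumed.

\begin{corollary}\label{path}
There is $C_0=C_0(M)$ such that every closed $\beta$-symplectic critical surface with $\beta>0$ satisfies
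\begin{equation}\label{linear}
\max_\Sigma\frac1{\cos^\beta\alpha}\leq C_0L_\beta(\Sigma).
\end{equation}
Along a smooth family $\Sigma_\beta$ of such surfaces, $0<\beta'\leq\beta<\beta''\leq\infty$, the quantity $(C_0L_\beta(\Sigma_\beta))^{1/\beta}$ is nonincreasing. Hence $1/\cos\alpha$ and the area are bounded along the family, and the Main Theorem applies as $\beta\to\beta''$ if $\beta''<\infty$.
\end{corollary}

This does not complete the program of \cite{HLS1}, because the limit might be singular or fail to be strictly stable.

In place of the Moser iteration of \cite{HLS2} we study the level curves of $\alpha$. When they are short, the region above them closes up to a cycle, on which $c_1(M)$ and $[\omega]$ can take only finitely many values. This gives the angle estimate in cases (ii) and (iii). Case (i) needs a further inequality between symplectic area and area, whose sharp constant produces the threshold $\beta=1$. We then lift the surfaces to pseudoholomorphic curves, extending the correspondence of Eells and Salamon (\cite{ES}) from $\beta=0$ to all $\beta$. The genus bound follows from a recent theorem of Z. Zhang (\cite{Z}), and the convergence from Gromov's compactness theorem.

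Sections 2 and 3 contain the estimates for $\cos\alpha$, and Section 4 those for the genus and the total curvature. The Main Theorem is proved in Section 5, and Theorem \ref{sharp} in Section 6. The appendix proves the case of Zhang's theorem that we use.

\section{Small Area Estimate for the K\"ahler Angle}

Fix $K\geq1$ with $|Ric|\leq K$, and let $\rho=Ric(J\cdot,\cdot)$, so that $[\rho]=2\pi c_1(M)$. Let $\Sigma$ be a closed $\beta$-symplectic critical surface with complex structure $j$, and put
$$f=\frac1{\cos\alpha},\qquad w=\beta f,\qquad u=w+\log\tan\frac\alpha2,\qquad D=\cos^2\alpha+\beta\sin^2\alpha .$$
The function $u$ increases with $\alpha$ and equals $-\infty$ where $\alpha=0$. Since $(JU)^\top=\cos\alpha\,jU$ for tangent vectors $U$, equation (\ref{me}) reads
\begin{equation}\label{H}
{\bf H}=-(Jj\nabla w)^\perp=-Jj\nabla w-\cos\alpha\,\nabla w .
\end{equation}
We use the equation for the K\"ahler angle from \cite{HLS1}, in the form given in Section 3 of \cite{HLS2}. Where $\alpha>0$, in an oriented orthonormal frame,
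\begin{equation}\label{f}
\Delta f=\frac{2f}D|\nabla\alpha|^2+\frac{\sin^2\alpha}D\,\rho(e_1,e_2).
\end{equation}
We have $du/df=\beta+(f^2-1)^{-1}=D/\sin^2\alpha$ and $|\nabla f|=f^2\sin\alpha|\nabla\alpha|$. Also, $f$ is minimal where $\alpha=0$. Therefore
\begin{equation}\label{u}
\Delta u=\rho(e_1,e_2)\ \text{ where }\alpha>0,\qquad\Delta w\geq-K\ \text{ on }\Sigma .
\end{equation}
For $\beta=0$ the first identity is Wolfson's (\cite{W}).

Let $v$ be either $u$ or $w$, and let $\Omega_t=\{v>t\}$. For a regular value $t$ put $\Gamma_t=\partial\Omega_t$, let $\ell(t)$ be its length, and set
$$\Phi(t)=\int_{\Gamma_t}|\nabla v|,\qquad a(t)=\int_{\Gamma_t}\frac1{|\nabla v|},\qquad E(t)=\int_{\Omega_t}\cos\alpha\,d\mu .$$
The Cauchy inequality, (\ref{u}) and the coarea formula give
\begin{equation}\label{level}
\ell^2\leq\Phi a,\qquad\Phi(t)=-\int_{\Omega_t}\Delta v\leq K\Area(\Omega_t),\qquad\int_t^\infty a\leq\Area(\Omega_t).
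\end{equation}

Choose $\ell_0\leq K^{-1/2}$ so small that, for each closed curve $\gamma$ in $M$ of length $\ell_\gamma\leq\ell_0$, the geodesic cone $S_\gamma$ over $\gamma$ with vertex on $\gamma$ has area at most $\ell_\gamma^2$ and diameter at most $\ell_\gamma$. If $\ell(t)\leq\ell_0$, let $S_t$ be the sum of these cones over the components of $\Gamma_t$, and let
$$B_t=[F(\Omega_t)-S_t]\in H_2(M,\mathbb Z).$$

The periods of a fixed integral closed $2$-form on cycles of bounded area are bounded integers. Hence such cycles represent only finitely many real homology classes. In particular there is $\varepsilon_0\in(0,\ell_0^2]$, depending only on $M$, such that every closed symplectic surface has area greater than $\varepsilon_0$. Note that $K\varepsilon_0\leq1$.

\begin{lemma}\label{flux}
Let $v=u$. If $0<\ell(t)\leq\ell_0$ and $c_1(M)(B_t)=0$, then $a(t)\geq1/K$.
\end{lemma}

\begin{proof}
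We have $0<\Phi=-\int_{\Omega_t}\rho=-\int_{S_t}\rho\leq K\ell^2\leq K\Phi a$.
\end{proof}

\begin{theorem}\label{small}
Let $\beta\geq0$. If $\Area\{u>t\}\leq\varepsilon_0$, then
$$\max_\Sigma u\leq t+K\Area\{u>t\}\leq t+1 .$$
\end{theorem}

\begin{proof}
Let $s\in(t,\max u)$ be a regular value. Since $\Sigma$ is connected and $\Omega_s\neq\Sigma$, we have $\ell(s)>0$. If $\ell(s)\leq\ell_0$, then $2\pi|c_1(M)(B_s)|\leq K(\varepsilon_0+\ell_0^2)\leq2$. So this integer vanishes, and $a(s)\geq1/K$ by Lemma \ref{flux}. If $\ell(s)>\ell_0$, then (\ref{level}) gives $a(s)\geq\ell_0^2/(K\varepsilon_0)\geq1/K$. Now integrate in $s$.
\end{proof}

\begin{corollary}\label{Lq}
For all $\beta>0$ and $q>0$,
\begin{equation}\label{supq}
\max_\Sigma f\leq\big(\varepsilon_0^{-1}L_q(\Sigma)\big)^{1/q}+\beta^{-1}.
\end{equation}
Moreover, a bound for $L_1(\Sigma)$ gives a bound for $\max f$ which is independent of $\beta\geq0$.
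\end{corollary}

\begin{proof}
Let $f_0=(L_q/\varepsilon_0)^{1/q}>1$. Then $\Area\{f>f_0\}\leq\varepsilon_0$, and (\ref{supq}) follows from Theorem \ref{small} and $du/df\geq\beta$.

Next suppose that $d=\frac\pi2-\max\alpha<\frac12$. As $du/d\alpha\geq1$, Theorem \ref{small} gives $\Area\{\frac\pi2-\alpha<d+s\}\geq s/K$ for $0<s\leq K\varepsilon_0$. Hence
$$L_1(\Sigma)\geq\int_\Sigma\frac{d\mu}{\frac\pi2-\alpha}\geq\int_0^{K\varepsilon_0}\frac{s\,ds}{K(d+s)^2},$$
and the last integral tends to infinity as $d\to0$.
\end{proof}

\section{Lower Bound for $\cos\alpha$ under an Area Bound}

In this section $\Area(\Sigma)\leq\Lambda$. Choose $\ell_1\in(0,\ell_0]$ such that every nonzero period of $\omega$ on a cycle of area at most $\Lambda+1$ exceeds $2\ell_1^2$ in absolute value. Then
\begin{equation}\label{zero}
\ell(t)\leq\ell_1\ \text{ and }\ E(t)\leq\ell_1^2\quad\Longrightarrow\quad[\omega](B_t)=0\ \text{ and }\ E(t)=\int_{S_t}\omega .
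\end{equation}

\begin{theorem}\label{top}
If $M$ satisfies {\rm(iii)} and $\beta>0$, then $f\leq C(M,\Lambda)(1+\beta^{-1})$.
\end{theorem}

\begin{proof}
Let $v=u$, and let $t_0$ be the value of $u$ corresponding to $f=\Lambda/\ell_1^2>1$. For a regular value $t\in(t_0,\max u)$ we have $E(t)\leq\ell_1^2<\int_\Sigma\omega$, so $\ell(t)>0$. If $\ell(t)\leq\ell_1$, then $a(t)\geq1/K$ by (\ref{zero}), (iii) and Lemma \ref{flux}. Otherwise $a(t)\geq\ell_1^2/(K\Lambda)$. Integrating, we obtain $\max u\leq t_0+C(M,\Lambda)$. It remains to use $du/df\geq\beta$.
\end{proof}

The main result of this section needs no assumption on $M$.

\begin{theorem}\label{area}
Let $\Sigma_i$ be closed $\beta_i$-symplectic critical surfaces with area at most $\Lambda$ and $\liminf\beta_i\geq1$. Then $\max f_i$ is bounded.
\end{theorem}

Suppose instead that $\max f_i\to\infty$ along a subsequence. We drop the index $i$, take $v=w$, and put $T=\max w\to\infty$. For fixed $\sigma>0$,
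\begin{equation}\label{Esmall}
\sup_{t\geq\sigma T}E(t)\leq\frac\Lambda{\sigma\max f}\to0,\qquad\ell^2\leq K\Lambda a,\qquad\int\ell^2dt\leq K\Lambda^2 .
\end{equation}
So for large $i$ and all regular $t\geq\sigma T$ we have $E(t)\leq\ell(t)^2$. This follows from (\ref{zero}) if $\ell(t)\leq\ell_1$, and is trivial otherwise. Since $u-w$ increases with $\alpha$, Theorem \ref{small} gives
\begin{equation}\label{atom}
\Area\{w>T-2\}>\varepsilon_0 .
\end{equation}
Thus $\ell^2\geq E\geq\varepsilon_0\beta/T$ almost everywhere on $[T/2,T-2]$. By (\ref{Esmall}) the $\beta_i$ are bounded, and we may assume that $\beta_i\to\beta_0\in[1,\infty)$.

The next lemma improves $E\leq K\Lambda a$ to an averaged inequality with constant one.

\begin{lemma}\label{virial}
Let $\phi_0:\mathbb R\to[0,1]$ be Lipschitz and vanish on $(-\infty,\sigma]$, where $\sigma>0$. Put $\phi(t)=\phi_0(t/T)$. Then, as $i\to\infty$,
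$$\int\phi(t)E(t)\,dt\leq\int_\Sigma\phi(w)\,d\mu+o(1).$$
\end{lemma}

\begin{proof}
We test (\ref{H}) with a vector field which, near each cluster of components of $\Gamma_t$, is almost the dilation about the center of that cluster. Embed $M$ isometrically in a Euclidean space, and write $\n=\nabla w/|\nabla w|$. Fix $\lambda\in(0,1)$. The constants $C_\lambda$ depend only on $M$, $\Lambda$ and $\lambda$.

\emph{Step 1: a family of measures.} For a smooth function $h$ on $M$, set
$$\nu_t(h)=K\int_\Sigma h\,d\mu-\int_{\Omega_t}\langle\nabla h,\nabla w\rangle\,d\mu .$$
This is absolutely continuous in $t$. For regular $t$ we have
\begin{equation}\label{nu}
\nu_t(h)=\int_{\Gamma_t}h|\nabla w|+\int_\Sigma h\,(K+1_{\Omega_t}\Delta w)\,d\mu,\qquad
\frac d{dt}\nu_t(h)=\int_{\Gamma_t}dh(\n).
\end{equation}
By (\ref{u}) and continuity, every $\nu_t$ is a positive measure of mass at most $K\Lambda$.

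\emph{Step 2: one scale.} For $0<R\leq\ell_1$ let
$$G(z)=e^{-|z|^2/R^2},\qquad b_R(z)=\min\{|z|/R,\,R/|z|\}.$$
For $x\in M$ define
$$m(x,t)=\int G(x-y)\,d\nu_t(y),\qquad V(x,t)=\frac{\int(x-y)G(x-y)\,d\nu_t(y)}{\lambda+m(x,t)} .$$
Let $X^R(x,t)$ be the orthogonal projection of $V(x,t)$ to $T_xM$. We have $R^{-1}|z|G+(R+|z|)|dG|\leq Cb_R$. Hence $|V|\leq C_\lambda R$, and differentiation in $x$ gives
\begin{equation}\label{DX}
\Big|\bar\nabla X^R-\frac m{\lambda+m}\,\mathrm{Id}\Big|\leq e_R:=C_\lambda\Big(R+\int b_R(x-y)\,d\nu_t(y)\Big).
\end{equation}

Let $t$ be regular and put $p=(\lambda+m)^{-1/2}$. By (\ref{nu}), with $z=x-y$,
$$\partial_tV(x)=-p(x)^2\int_{\Gamma_t}\big[G(z)\n(y)+(z-V(x))\,dG_z(\n(y))\big]\,ds(y).$$
The second term in the bracket is bounded by $C_\lambda b_R(z)$. Since $|p(x)-p(y)|\leq C_\lambda|z|/R$, replacing $p(x)^2$ by $p(x)p(y)$ in the first term causes an error of the same size. The Gaussian kernel is positive definite, so
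$$\int_{\Gamma_t}\int_{\Gamma_t}G(x-y)\big\langle p(x)\n(x),p(y)\n(y)\big\rangle\geq0 .$$
As $\n$ is tangent to $M$, we conclude that
\begin{equation}\label{DtX}
\int_{\Gamma_t}\langle\partial_tX^R,\n\rangle\leq C_\lambda\int_{\Gamma_t}\int_{\Gamma_t}b_R(x-y).
\end{equation}

Now let $t\geq\sigma T$, let $i$ be large, and suppose that $\ell(t)\leq R$. For a component $\gamma$ of $\Gamma_t$, let $\Phi_\gamma$ and $a_\gamma$ be its contributions to $\Phi$ and $a$. On $S_\gamma$ we have $m\geq\Phi_\gamma/3$ by (\ref{nu}), while $\Area(S_\gamma)\leq\ell_\gamma^2\leq\Phi_\gamma a_\gamma$. Hence $\int_{S_t}\lambda/(\lambda+m)\leq3\lambda a$. Stokes' theorem, (\ref{DX}) and (\ref{zero}) give
\begin{equation}\label{short}
\int_{\Gamma_t}\iota_{X^R}\omega\geq2E(t)-6\lambda a(t)-2\int_{S_t}e_R\qquad\text{if }\ell(t)\leq R .
\end{equation}
If $\ell(t)>R$ we use only that this integral is at least $-C_\lambda R\,\ell(t)$.

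\emph{Step 3: averaging over scales.} Let $R_k=2^{-k}\ell_1$ and $X=\frac1n\sum_{k=1}^nX^{R_k}$. For every $z$ we have $\sum_kb_{R_k}(z)\leq4$, so $\sum_ke_{R_k}\leq C_\lambda$. Also $\sum_{R_k<\ell}R_k\leq2\ell$. Using $\ell^2\leq K\Lambda a$ and $E\geq0$, we obtain from Step 2 that $|X|\leq C_\lambda$ and
\begin{gather*}
\dv_\Sigma X\leq2+\frac{C_\lambda}n,\qquad\int_{\Gamma_t}\langle\partial_tX,\n\rangle\leq\frac{C_\lambda}n\,a,\\
\int_{\Gamma_t}\iota_X\omega\geq2E\,1_{\{\ell\leq R_n\}}-\Big(6\lambda+\frac{C_\lambda}n\Big)a .
\end{gather*}
In the first inequality $t$ is held fixed and is arbitrary. The other two hold for regular $t\geq\sigma T$.

Apply $\int_\Sigma(\dv_\Sigma Y+\langle Y,{\bf H}\rangle)=0$ to $Y=\phi(w)X(F,w)$. The oriented unit tangent of $\Gamma_t$ is $-j\n$, and $\cos\alpha=\beta/t$ there. So (\ref{H}) and the coarea formula give
\begin{align*}
\int\phi\int_{\Gamma_t}\iota_X\omega\,dt={}&\int_\Sigma\phi(w)\dv_\Sigma X\,d\mu+\int\phi\int_{\Gamma_t}\langle\partial_tX,\n\rangle\,dt\\
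&+\int\Big(\phi'-\frac{\beta\phi}t\Big)\int_{\Gamma_t}\langle X,\n\rangle\,dt .
\end{align*}
This is justified by mollifying $\phi X$ in $t$. Indeed, $X$ and $\bar\nabla X$ are continuous, $\partial_tX\in L^2(dt;C^0(M))$ because $|\partial_tX|\leq C_\lambda\ell$, and $\ell\in L^2$.

The last term is $O(T^{-1}\int_0^T\ell\,dt)=O(T^{-1/2})$. The set $\{\ell>R_n\}$ has measure at most $K\Lambda^2/R_n^2$, so by (\ref{Esmall}) it contributes $o(1)$ to $\int\phi E$. Therefore
$$2\int\phi E\,dt\leq2\int_\Sigma\phi(w)\,d\mu+\Big(6\lambda+\frac{C_\lambda}n\Big)\Lambda+o(1).$$
Let $i\to\infty$, then $n\to\infty$, and finally $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Along a subsequence, the images of the area measures under $w/T$ converge weakly to a measure $\bar\mu$ on $[0,1]$. By (\ref{atom}), $\bar\mu(\{1\})\geq\varepsilon_0$. Fubini's theorem gives $\int\phi E\,dt=\int_\Sigma\frac\beta w\big(\int_0^w\phi\big)d\mu$. Hence Lemma \ref{virial} yields
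$$\int_{(0,1]}\Big(\frac{\beta_0}s\int_0^s\phi_0-\phi_0(s)\Big)\,d\bar\mu(s)\leq0 .$$
Let $\phi_0$ increase to $1-s$ on $(0,1]$. The integrand converges boundedly to $\beta_0(1-\frac s2)-(1-s)$, which is at least $s/2$ because $\beta_0\geq1$. This gives $\varepsilon_0/2\leq0$, a contradiction.
\end{proof}

\section{Upper Bounds for the Genus and the Total Curvature}

We regard $\Lambda^+T_xM$ as a space of skew endomorphisms, a copy of the imaginary quaternions. Its unit sphere consists of the positively oriented orthogonal complex structures. The {\em twistor lift} of an oriented surface is the unit section $I$ of $F^*\Lambda^+$ with $F_y=IF_x$ in conformal coordinates $x+iy$. We have $\langle I,J\rangle=\cos\alpha$. The endomorphism $J^\perp=J-\cos\alpha\,I$ anticommutes with $I$, and $J^\perp U=(JU)^\perp$ for tangent vectors $U$. Subscripts denote covariant derivatives.

\begin{lemma}\label{twistor}
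A symplectic surface is $\beta$-symplectic critical if and only if
\begin{equation}\label{CR}
(I_y-w_yJ^\perp)+I(I_x-w_xJ^\perp)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $F_y=IF_x$ and $F_x=-IF_y$ gives
\begin{equation}\label{tension}
|F_x|^2{\bf H}=F_{xx}+F_{yy}=(I_y+II_x)F_x .
\end{equation}
On the other hand, $-|F_x|^2(Jj\nabla w)^\perp=(w_yJ^\perp+w_xIJ^\perp)F_x$. So (\ref{H}) says that the left side of (\ref{CR}) annihilates $F_x$. Nonzero elements of $\Lambda^+$ are invertible, and the lemma follows.
\end{proof}

Let $\vartheta$ be the longitude on the hemisphere $\alpha<\pi/2$. Since $dw=-\beta f^2\langle\nabla I,J^\perp\rangle$, we obtain $\nabla I-dw\,J^\perp$ from $\nabla I$ by multiplying its meridian component by $1+\beta\tan^2\alpha$. Thus (\ref{CR}) says that $I_y$ is $I_x$ rotated through a right angle, in a fixed sense, for the metric
$$(1+\beta\tan^2\alpha)^2d\alpha^2+\sin^2\alpha\,d\vartheta^2 .$$

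Let $Z$ be the total space of the parallel rank two subbundle of $\Lambda^+$ orthogonal to $J$. Put
$$\tau=(1+\beta)^{-1/2},\qquad\zeta=\tau^{-1}(fI-J)\in Z,\qquad r=|\zeta|=\tau^{-1}\tan\alpha .$$
In these coordinates the metric above is conformal to
\begin{equation}\label{fiber}
\frac{(1+(1-\tau^2)r^2)^2}{1+\tau^2r^2}\,dr^2+r^2d\vartheta^2 .
\end{equation}
Define an almost complex structure $\mathcal J_\tau$ on $Z$ as follows. On the horizontal space at $\zeta$ it is $I=(1+\tau^2r^2)^{-1/2}(J+\tau\zeta)$. On the vertical space it is the rotation just described, for the metric (\ref{fiber}). Then $\mathcal J_\tau$ is smooth on $Z$ and depends smoothly on $\tau\in[0,1]$, including $\tau=0$, where $I=J$. By Lemma \ref{twistor}, {\em $\Sigma$ is $\beta$-symplectic critical exactly when its lift $\hat F=(F,\zeta):\Sigma\to Z$ is $\mathcal J_\tau$-holomorphic.}

\begin{theorem}\label{genus}
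Let $\beta\geq0$, and let $\Sigma$ be a closed $\beta$-symplectic critical surface with
\begin{equation}\label{rbound}
\Area(\Sigma)\leq\Lambda,\qquad(1+\beta)\tan^2\alpha\leq R^2 .
\end{equation}
Then the area of $\hat F$, the genus of $\Sigma$ and $\int_\Sigma|{\bf A}|^2$ are bounded in terms of $M$, $\Lambda$ and $R$.
\end{theorem}

\begin{proof}
We have $D\leq1+R^2$, $f^2\leq1+R^2$ and $\sin^2\alpha/D\leq\tau^2R^2$. Integrating (\ref{f}), and recalling that $\Delta f\geq0$ where $\alpha=0$, we get
$$\int_{\{\alpha>0\}}|\nabla\alpha|^2\leq C\tau^2 .$$
Where $r>0$, the conformality of $\nabla\zeta$ for (\ref{fiber}) gives $|\nabla\zeta|\leq C|\nabla r|=C\tau^{-1}f^2|\nabla\alpha|$. On $\{r=0\}$, $\nabla\zeta$ vanishes almost everywhere. Hence $\int|\nabla\zeta|^2\leq C$, which bounds the area of $\hat F$.

The lift is an immersion into the compact set $\{r\leq R\}$, so Theorem \ref{Zhang} bounds the genus. Finally, $|{\bf H}|=\beta\tan^2\alpha|\nabla\alpha|$ is bounded in $L^2$. The Gauss equation and the Gauss--Bonnet theorem give $\int|{\bf A}|^2\leq\int|{\bf H}|^2+C\Lambda-4\pi\chi(\Sigma)$.
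\end{proof}

\section{Compactness of $\beta$-Symplectic Critical Surfaces}

We use Gromov's compactness theorem in the following form (\cite{G}; Theorem 1.1 of \cite{IS}). Let $\mathcal J_i\to\mathcal J$ be smoothly converging almost complex structures, and let $\hat F_i$ be closed connected $\mathcal J_i$-holomorphic curves of bounded area and genus in a fixed compact set. Then a subsequence converges to a $\mathcal J$-holomorphic map $\hat F$ from a closed nodal curve. This means that there are maps $\pi_i$ from the domains onto the nodal curve, which collapse circles to the nodes and are diffeomorphisms elsewhere, such that $\operatorname{dist}(\hat F_i,\hat F\circ\pi_i)\to0$ uniformly and $\hat F_i\circ\pi_i^{-1}\to\hat F$ locally smoothly away from the nodes. Moreover, the areas converge.

\begin{proof}[Proof of the Main Theorem]
We first check that (\ref{rbound}) holds with constants independent of $i$. In cases (i), (ii) and (iii) this follows from Theorem \ref{area}, Corollary \ref{Lq} and Theorem \ref{top}, respectively. For $\beta_0=0$ it follows from Corollary \ref{Lq}. For $\beta_0=\infty$, take $q=\beta$ in (\ref{supq}). Since $L_\beta>\varepsilon_0$ and $(1+1/\beta)^\beta\leq e$, we obtain (\ref{linear}) with $C_0=e/\varepsilon_0$. Hence $\tan^2\alpha_i\leq C^{2/\beta_i}-1=O(1/\beta_i)$, as required.

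The first assertion now follows from Theorem \ref{genus}. Moreover, a subsequence of the lifts converges to a nodal $\mathcal J_{\tau_0}$-holomorphic curve $(F,\zeta)$, where $\tau_0=(1+\beta_0)^{-1/2}$.

On each component $F$ is smooth and $F_y=IF_x$. So $F$ is weakly conformal, and it is holomorphic if $\tau_0=0$. By (\ref{tension}), locally $|F_{xx}+F_{yy}|\leq C|dF|$. By the theorem of Hartman and Wintner (\cite{HW}), either $F$ is constant on the component or $dF$ has finitely many zeros. In the latter case, if $\tau_0>0$, Lemma \ref{twistor} shows that $F$ is a branched $\beta_0$-symplectic critical surface.

Let $\mathcal S$ consist of the images in $M$ of the nodes, of the branch points, and of the components on which $F$ is constant. The remaining assertions follow by projecting the convergence of the lifts to $M$. In particular, since the lifts lose no area at the nodes, neither do their projections.
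\end{proof}

\begin{proof}[Proof of Corollary \ref{path}]
Inequality (\ref{linear}) was proved above. Put $y(\beta)=\log(C_0L_\beta(\Sigma_\beta))$. Since $\Sigma_\beta$ is critical for $L_\beta$,
$$y'=\frac1{L_\beta}\int_{\Sigma_\beta}f^\beta\log f\,d\mu\leq\log\max f\leq\frac y\beta .$$
Thus $y/\beta$ is nonincreasing, and $f$ is bounded along the family. Finally, $\Area(\Sigma_\beta)\leq\max f\int_{\Sigma_\beta}\omega$, and the last integral is constant.
\end{proof}

\section{Examples of Noncompactness}

Let $M=S_1\times S_2$, where $S_l$ is a sphere with metric $dr_l^2+h_l(r_l)^2d\varphi_l^2$, $0\leq r_l\leq d_l$. Put $A_l(r)=\int_0^rh_l$. We choose the metrics so that
$$h_l(d_l-r)=h_l(r),\qquad h_l(r)=r\ \text{ for }0\leq r\leq1,\qquad A_1(d_1)=3A_2(d_2).$$
We allow all real $r_l$ in these geodesic polar coordinates, so that $h_l$ is odd and $2d_l$-periodic. Let $P$ and $Q$ be the points $r=(0,0)$ and $r=(d_1,d_2)$. The unit ball $B$ about $P$ is Euclidean, with coordinates $z_l=r_le^{i\varphi_l}$.

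A map {\em of type $(k_1,k_2)$} has the form $r_l=r_l(x)$, $\varphi_l=k_ly$, with $y\in S^1$. Consider the system
\begin{equation}\label{ode}
\begin{aligned}
r_1'&=k_1h_1\cos\alpha-k_2h_2\sin\alpha,\\
r_2'&=k_1h_1\sin\alpha+k_2h_2\cos\alpha,\\
u'&=-(k_1\dot h_1+k_2\dot h_2),
\end{aligned}
\end{equation}
where $\dot h_l=dh_l/dr_l$, and $\alpha\in(0,\pi/2)$ is determined by $u\in\mathbb R$.

Its solutions are $\beta$-symplectic critical wherever $F_y\neq0$. To see this, work in the unitary frame $(\partial_{r_1},\partial_{r_2})$, and let
$$N(\xi_1,\xi_2)=i(\bar\xi_2,-\bar\xi_1),\qquad I=\cos\alpha\,J+\sin\alpha\,N .$$
The first two equations say that $F_y=IF_x$. The third is (\ref{CR}), because
$$I_y=\sin\alpha\,(k_1\dot h_1+k_2\dot h_2)JN,\qquad I(I_x-w_xJ^\perp)=\sin\alpha\,u'JN .$$
Along a solution, the function $\m=k_1A_1+k_2A_2$ satisfies
\begin{equation}\label{moment}
\m'=\cos\alpha\,(k_1^2h_1^2+k_2^2h_2^2).
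\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Take type $(1,-1)$. For $\alpha_0\in(0,\pi/2)$, continue the flat disc $r_2=r_1\tan(\alpha_0/2)$, $\alpha\equiv\alpha_0$, centered at $P$. As long as $0<\m\leq A_2(d_2)$, we have $\m\leq A_1\leq\frac23A_1(d_1)$. So $0<r_1<d_1$, and $h_1$ is bounded below from any given time on. Since $u'$ is bounded, $\cos\alpha\geq c/(1+|x|)$ with $c>0$. By (\ref{moment}), $\m$ reaches the value $A_2(d_2)$ transversally. The value $\Theta(\alpha_0)$ of $r_2$ at that time is continuous in $\alpha_0$.

We claim that $\Theta\to\infty$ as $\alpha_0\to\pi/2$. The limit system $r_1'=h_2$, $r_2'=h_1$ has a chain of orbits in $\{\m=0,\ r_1>0\}$ joining the saddles $(0,2nd_2)$, $n=0,1,\dots$. Near each saddle $u$ is constant and (\ref{ode}) is linear. So a solution with $r_1>0$ which arrives close to the chain also leaves close to it. Between two saddles $u$ changes by a bounded amount. Hence, for $\alpha_0$ near $\pi/2$, our solution follows any prescribed number of these orbits while $\m$ stays small. Also, $r_2$ cannot cross a multiple of $d_2$ downwards, because $r_2'>0$ there. This proves the claim.

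For every large $n$ we can therefore arrange that $\Theta=(n+\frac12)d_2$. At that time, say $x=0$, we also have $r_1=d_1/2$. The symmetry
$$(x,r_1,r_2,u)\mapsto(-x,\ d_1-r_1,\ (2n+1)d_2-r_2,\ u)$$
of (\ref{ode}) shows that the solution ends in a flat disc centered at $Q$. We obtain an immersed sphere in the class $[S_1]-[S_2]$, with area at least $(2n+1)\Area(S_2)$.
\end{proof}

For part (a) we construct approximate solutions and absorb their errors into the K\"ahler potential.

\begin{lemma}\label{potential}
Let $\Sigma\subset\mathbb C^2$ be a compact embedded symplectic surface with boundary, with $\sin\alpha>0$. Suppose that $\mathcal E={\bf H}+(Jj\nabla w)^\perp$ is supported in the interior. For every small $\varrho>0$ there is a smooth function $\psi$, supported in the normal $\varrho$-tube over the support of $\mathcal E$, such that $\Sigma$ is $\beta$-symplectic critical for $\omega+2i\partial\bar\partial\psi$, with unchanged induced metric and angle. Moreover, $\|\psi\|_{C^k}\leq C_k\|\mathcal E\|_{C^k}$, where $C_k$ depends only on $\varrho$, on $\min\sin\alpha$ and on bounds for the tubular coordinates.
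\end{lemma}

\begin{proof}
For a normal vector $\xi$ at $x\in\Sigma$, set
$$\psi(x+\xi)=\chi(|\xi|/\varrho)\,\frac{|\xi|^2\langle\xi,\mathcal E(x)\rangle}{4\sin^2\alpha(x)},$$
where $\chi$ is a cutoff function equal to $1$ near $0$. The metric changes by $h=D^2\psi+D^2\psi(J\cdot,J\cdot)$, which vanishes along $\Sigma$. So $(Jj\nabla w)^\perp$ is unchanged. Along $\Sigma$, $D^3\psi$ vanishes if one of its arguments is tangent. The vectors $(Je_1)^\perp$ and $(Je_2)^\perp$ are orthogonal and have length $\sin\alpha$. Hence, with $\Delta^\perp$ the Laplacian of the normal plane, $\langle{\bf H},\xi\rangle$ changes by
$$-\tfrac12\sum_l(D_\xi h)(e_l,e_l)=-\tfrac12\sin^2\alpha\,D_\xi\Delta^\perp\psi=-\langle\mathcal E,\xi\rangle .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $C_P=\{r_1=0\}$ and $C_Q=\{r_1=d_1\}$, and let $\iota$ be the holomorphic isometry $(r_l,\varphi_l)\mapsto(d_l-r_l,-\varphi_l)$.

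Let $F_0$ be the solution of the first two equations of (\ref{ode}) of type $(-1,3)$, with $\alpha\equiv\pi/2$ and $r(-x_0)=(d_1/2,d_2/2)$. It embeds $\mathbb R\times S^1$ onto the Lagrangian surface
$$L=\{A_1=3A_2,\ 3\varphi_1+\varphi_2=0,\ 0<r_l<d_l\},$$
and tends to $P$ as $x\to\infty$. The closure $\bar L$ is a sphere with Schoen--Wolfson cones (\cite{SW}) at $P$ and $Q$. We fix $x_0$ so large that $F_0\in\frac12B$ for $x\geq-1$.

We shall construct a disc, defined for $x\geq-x_0$ and depending on a large parameter $T$, which together with its image under $\iota$ forms a sphere $\Sigma_T$.

\emph{Step 1: three exact solutions.}
Let $U$ be the solution of (\ref{ode}) of type $(-1,3)$ with $r(-x_0)=(d_1/2,d_2/2)$ and $u(-x_0)$ large. It is $\iota$-invariant. Put $T=u(0)$. As $T\to\infty$, $U\to F_0$ smoothly for $-x_0\leq x\leq2$, and $u=T-2x$ on $[-1,2]$. By (\ref{moment}),
\begin{equation}\label{mU}
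C^{-1}\leq T\,\m_U(0)\leq C .
\end{equation}

Next we define a solution $V$ of type $(-1,3)$ in $\mathbb C^2$, with $u=T-2x$. Its domain is $-1\leq x\leq x_*$, where $x_*=T/2+O(1)$ is given by $\alpha(x_*)=\pi/4$. The ratio $k=r_2/r_1$ satisfies
$$k'=(3k^2-1)\sin\alpha+4k\cos\alpha,\qquad(\log r_1)'=-\cos\alpha-3k\sin\alpha .$$
We take $k(x_*)=\frac12$ and give $r_1(0)$ the same value as for $F_0$. The interval $[\frac15,\frac1{\sqrt3}]$ is invariant for $k$ as $x$ decreases. Hence $V$ and each of its derivatives are $O(e^{-2x/5})$, uniformly in $T$. The backward flow of $k'=3k^2-1$ attracts this interval to $1/\sqrt3$. So $k\to1/\sqrt3$ uniformly on $[-1,T/4]$, and $V\to F_0$ locally smoothly. Integrating (\ref{moment}) from $1$ to $x_*$, and using $k\leq1/\sqrt3$, we get
\begin{equation}\label{mV}
-C\leq T\,\m_V(1)\leq0 .
\end{equation}

Finally, for small $\alpha_0>0$, let $W$ be the solution of type $(1,1)$ which ends, as $x\to\infty$, in the flat disc $r_1=(d_2-r_2)\tan(\alpha_0/2)$, $\alpha\equiv\alpha_0$. Written in terms of $\alpha$, the system is smooth at $\alpha=0$. So as $\alpha_0\to0$, $W$ converges smoothly to $C_P$ away from $P$. Followed backwards, it enters $B$. There $b=r_1+ir_2$ satisfies $b'=e^{i\alpha}b$, so $W$ stays in $B$, and we translate $x$ to make $u=T-2x$. Integration gives
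\begin{equation}\label{b}
|W|^2=|b|^2=\varepsilon^2\,\frac{\cos^\beta\alpha}{\sin\alpha},
\end{equation}
where $\varepsilon=\varepsilon(\alpha_0)>0$ is continuous and tends to $0$ with $\alpha_0$.

Put $\kappa=T|b(1)|^2$. By (\ref{b}), $\varepsilon^2$ is comparable to $\kappa T^{\beta-1}$. This is where we use $\beta<1$. For any fixed $0<\kappa_0<\kappa_1$ and all large $T$, there is an interval of parameters $\alpha_0$ on which $\kappa$ ranges over $[\kappa_0,\kappa_1]$, and this interval tends to $0$ as $T\to\infty$. We restrict $\alpha_0$ to it.

\emph{Step 2: superposition.}
In the coordinates $z_l$ we have $Nz=ie^{i(k_1+k_2)y}(\bar z_2,-\bar z_1)$. Thus $V$ and $W$ solve the same linear equation $F_y=IF_x$, and this $I$ satisfies (\ref{CR}). Every ${\bf q}\in\mathbb R\cdot SU(2)\cong\mathbb R^4$ commutes with $I$. So $W+{\bf q}V$ is $\beta$-symplectic critical wherever it is immersed.

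Each of the equations $W+{\bf q}V=0$ and $W_y+{\bf q}V_y=0$ determines ${\bf q}$ as a smooth function of the three variables $(x,y,\alpha_0)$. The images of these functions have measure zero. Hence there is ${\bf q}$ with $|{\bf q}-1|<1/T$ such that, for all our $\alpha_0$, the map $W+{\bf q}V$ is an immersion which misses $P$.

\emph{Step 3: the first junction.}
Interpolate from $U$ to $W+{\bf q}V$ on $\frac13\leq x\leq\frac23$ with a fixed cutoff function. On $-1\leq x\leq2$ the result converges smoothly to $F_0$. In a Weinstein neighborhood it is therefore the graph of a $1$-form $\eta\to0$, and $\omega$ restricts to $d\eta$ on this graph. We now correct its K\"ahler angle. The estimates in this step hold in every $C^k$ norm, uniformly in $\alpha_0$.

Let $c=O(1/T)$ be the function $\cos\alpha$ determined by $u=T-2x$, transferred to the base of the graph. For a $1$-form $\xi$ supported in $\mathcal A=[\frac14,\frac34]\times S^1$, put
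$$e(\xi)=c\,d\mu_{\eta+\xi}-d\eta,$$
where $d\mu_{\eta+\xi}$ is the area form of the graph of $\eta+\xi$. This $2$-form is supported in $\mathcal A$. The Poincar\'e lemma with compact supports provides a linear operator $\mathcal P$, bounded in each $C^k$ and preserving support in $\mathcal A$, with $d\mathcal Pe=e$ whenever $\int e=0$. Set
$$\xi_1=\mathcal Pe(0),\qquad\xi_2=\mathcal Pe(\xi_1).$$
Then $\xi_1=o(1)$ and $\xi_2-\xi_1=o(1/T)$.

We compute $\int e(\xi_1)$ by Stokes' theorem, using the primitive $\frac12\sum r_l^2d\varphi_l$ of $\omega$. There are no cross terms, because $W$ has frequency $1$ in $y$ while ${\bf q}V$ has frequencies $-1$ and $3$. Thus
$$\int e(\xi_1)=\int_{0\leq x\leq1}c\,d\mu_{\eta+\xi_1}+2\pi\m_U(0)-2\pi|{\bf q}|^2\m_V(1)-\frac{\pi\kappa}T .$$
By (\ref{mU}) and (\ref{mV}), we can fix $\kappa_0$ and $\kappa_1$, independently of $T$, so that this is positive at $\kappa=\kappa_0$ and negative at $\kappa=\kappa_1$. We choose $\alpha_0$ to make it zero, and replace $\eta$ by $\eta+\xi_2$.

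On the new graph, $\omega$ restricts to $c\,d\mu_{\eta+\xi_1}$. So this graph is symplectic, and on it
$$w=\frac\beta c\big(1+o(1/T)\big)=T-2x+o(1).$$
Hence its error $\mathcal E$ has the same smooth limit as the error of $U$, which is zero. The error is supported over $\mathcal A$.

\emph{Step 4: the second junction.}
As a function of $\alpha$, $b/\varepsilon$ is independent of $T$ up to a constant phase. Along a sequence $T\to\infty$, $W/\varepsilon$ therefore converges to a surface $W_\infty$. This surface is properly embedded in $\mathbb C^2\setminus\{0\}$, because (\ref{b}) is strictly monotone in $\alpha$. Since $\arg b$ is strictly monotone as well, some annulus $\alpha_1\leq\alpha\leq\alpha_2$ of $W_\infty$, with $\frac\pi4<\alpha_1<\alpha_2<\frac\pi2$, misses
$$\mathcal C=\{z_1=0\}\cup\{|z_1|^2=3|z_2|^2\}.$$
We cut off ${\bf q}V$ on this range of $\alpha$, and continue with $W$ alone for larger $x$. After dilation by $1/\varepsilon$, the resulting error is $O(\varepsilon^{-1}e^{-T/5})$ in every $C^k$ norm.

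This completes the disc, and with it the immersed symplectic sphere $\Sigma_T$. It misses $P$ and $Q$, satisfies $\min\cos\alpha\to0$, and converges to $\bar L\cup C_P\cup C_Q$ in Hausdorff distance. Its class is $([S_1]-3[S_2])+2[S_2]$. Its area is bounded. Indeed, $V$ has bounded energy, the part $x\geq x_*$ has $(|b|^2)'\geq|b|^2$ while it lies in $B$, and (\ref{b}) gives
$$\int_0^{x_*}|b|^2dx\leq C\varepsilon^2\int_0^T(1+s)^{-\beta}ds\leq C\varepsilon^2T^{1-\beta}\leq C .$$

\emph{Step 5: a metric for each sphere.}
Apply Lemma \ref{potential} at the first junction and, after dilation by $1/\varepsilon$, at the second. For fixed small $\varrho$ and large $T$, neither tube meets any other part of $\Sigma_T$. For the first tube this follows from the convergence described above, since $F_0$ is an embedding. For the second, the part $1\leq x\leq T/4$ of $\Sigma_T/\varepsilon$ accumulates only on $\mathcal C$, because there $W/\varepsilon\to0$, $k\to1/\sqrt3$ and ${\bf q}\to1$. The part $x\geq T/4$ converges to $W_\infty$, because there $V/\varepsilon\to0$. The rest of $\Sigma_T$ stays away from $P$.

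Adding the images under $\iota$, we obtain a potential $\psi_T$ for which $\Sigma_T$ is $\beta$-symplectic critical. Since $\varepsilon$ is comparable to a power of $T$, we have $\psi_T\to0$ in $C^\infty$. The support of $\psi_T$ has two parts. The first lies in any prescribed neighborhood of $F_0(\mathcal A)\cup\iota F_0(\mathcal A)$. The second shrinks to $\{P,Q\}$ and is disjoint from the compact set
$$\mathcal Z=C_P\cup C_Q\cup\{A_1=3A_2\}.$$

\emph{Step 6: one metric for all spheres.}
Let $\mathcal R_n$ be the rotation of $S_2$ through the angle $2^{-n}$. It preserves $P$, $Q$, $C_P$, $C_Q$ and $\mathcal Z$. For a fixed small $s>0$, the set
$$\mathcal O_n=\{|3\varphi_1+\varphi_2-2^{-n}|<2^{-n-2},\ s<r_l<d_l-s\}$$
is a neighborhood of $\mathcal R_n(F_0(\mathcal A)\cup\iota F_0(\mathcal A))$. Moreover, $\mathcal R_n\bar L\cup C_P\cup C_Q$ has positive distance from $\bigcup_{k\neq n}\mathcal O_k$.

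Let $\Sigma^n=\mathcal R_n\Sigma_{T_n}$ and $\psi^n=\psi_{T_n}\circ\mathcal R_n^{-1}$, with the first part of the support of $\psi^n$ inside $\mathcal O_n$. Given $\delta>0$, choose $T_n\to\infty$ inductively so that:
\begin{itemize}
\item $\|\psi^n\|_{C^{n+2}}\leq2^{-n}\delta$, and $\Sigma^n$ misses $\bigcup_{k\neq n}\mathcal O_k$;
\item $\Sigma^n$ is so close to $\mathcal Z$ that it misses the second part of the support of $\psi^k$ for all $k<n$;
\item the second part of the support of $\psi^n$ is so close to $\{P,Q\}$ that it misses $\Sigma^k$ for all $k<n$.
\end{itemize}
For small $\delta$, the form $\omega+2i\partial\bar\partial\sum_n\psi^n$ is a smooth K\"ahler form. Along $\Sigma^n$ it agrees with $\omega+2i\partial\bar\partial\psi^n$ to infinite order. So every $\Sigma^n$ is $\beta$-symplectic critical for it, and these spheres have the required properties.
\end{proof}

\section{Appendix: Genus of Immersed Pseudoholomorphic Curves}

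Zhang (Theorem 1.1 of \cite{Z}) bounded the genus of simple pseudoholomorphic curves in a compact almost Hermitian manifold. We need the version for immersed curves in a compact subset. We include a proof, which is Zhang's argument in this simpler case.

\begin{theorem}\label{Zhang}
Let $Z_0$ be a compact subset of an almost Hermitian manifold $Z$. There is $C$ such that every closed connected immersed pseudoholomorphic curve $\Sigma$ in $Z_0$, of genus $g$ and area $A$, satisfies $g\leq1+CA^2$. The constant is uniform in smooth compact families of almost Hermitian structures.
\end{theorem}

\begin{proof}
Let $\chi$ be a cutoff function supported near the diagonal of $Z\times Z$ and equal to $1$ on a smaller neighborhood of it. Consider the section
$$s(x,y)=(\chi\exp_x^{-1}y,\ 1-\chi)$$
of $\mathrm{pr}_1^*TZ\oplus\mathbb C$, and fix a unitary connection. The section vanishes exactly on the diagonal, where its derivative $(U,V)\mapsto(V-U,0)$ is complex linear. Hence $|\bar\partial s|\leq C|s|$ on $Z_0\times Z_0$.

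Pull $s$ back to the complex surface $\Sigma\times\Sigma$, with the product of the induced metrics and its K\"ahler form $\Omega$. Since $\Sigma$ is immersed, the zeros off the diagonal $\Delta_\Sigma$ form a compact set. Append to $s$ a further component $\epsilon\chi_1$, where $\chi_1$ equals $1$ near this set and $0$ near $\Delta_\Sigma$. For small $\epsilon>0$ we obtain a section, again called $s$, of a Hermitian bundle $\mathcal V$. It vanishes only on $\Delta_\Sigma$ and satisfies $|\bar\partial s|\leq(C+1)|s|$.

In local holomorphic coordinates near $\Delta_\Sigma$, Taylor's formula shows that $s/(z'-z)$ extends to a nowhere vanishing Lipschitz section. So $[s]$ extends to a Lipschitz section of $\mathbb P(\mathcal V)$, which pulls the tautological bundle back to $\mathcal O(\Delta_\Sigma)$. Let $\Xi$ be the pullback by $[s]$ of the curvature form representing $2\pi c_1$ of the dual of the tautological bundle. Its class is $-2\pi[\Delta_\Sigma]$. Off $\Delta_\Sigma$, with $\perp$ the projection orthogonal to $\mathbb Cs$,
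$$\Xi(v,jv)=\frac{2\big(|(\partial_vs)^\perp|^2-|(\bar\partial_vs)^\perp|^2\big)}{|s|^2}+O(|v|^2)\geq-C_1|v|^2 .$$
The error term comes from the curvature of $\mathcal V$, so $C_1$ depends only on the ambient data.

The form $\Psi=\Xi+C_1\Omega$ thus has nonnegative $(1,1)$-part, and
$$\Psi^2=(\Psi^{1,1})^2+2\Psi^{2,0}\wedge\overline{\Psi^{2,0}}\geq0 .$$
Since $[s]$ is Lipschitz, the integral of $\Psi^2$ can be computed in cohomology:
$$0\leq\int_{\Sigma\times\Sigma}\Psi^2=4\pi^2(2-2g)-8\pi C_1A+2C_1^2A^2 .$$
This proves the theorem.
\end{proof}

\end{document}
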